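# The Exact Extent of Spurious Fit in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** How well can $s$ covariates, selected from $p$, fit $n$ responses that are independent of all of them? We determine the answer to first order when $p/s\to\infty$ and $s\log(p/s)/n\to\kappa\in(0,\infty)$. It holds for every fixed design that passes an explicit check on its sample correlations, entries and spectrum. For binary responses with entropy $H$, the best-subset logistic log-likelihood ratio is $n\min(\kappa,H)+o_P(n)$. The labels can be separated perfectly by $s$ covariates if $\kappa>H$ and cannot if $\kappa<H$, which is a counterpart of Cover's theorem for variable selection. For Gaussian responses, the largest spurious $R^2$ tends to $1-e^{-2\kappa}$. No design permits a better fit. All three limits are attained in polynomial time, the last one by forward selection. More generally, pure noise can be fitted so as to imitate any smooth single-index model for a categorical response that carries less than $\kappa$ nats per observation. The proofs use the entropy of the response in place of randomness in the design.

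## 1 Introduction

A variable selection method searches an enormous number of submodels, and some of these fit well by chance. A reported fit should therefore be compared with the best fit obtainable when the response is unrelated to the covariates. For linear models this benchmark is the maximum spurious correlation, studied by Fan, Guo and Hao (2012) and Fan, Shao and Zhou (2018). Fan and Zhou (2016) extended it to likelihood ratios and called it the goodness of spurious fit (GOSF). They proved a chi-squared type approximation when $s\log(pn)=o(n^{1/7})$. They also proposed a multiplier bootstrap, and computed it by forward selection followed by a majorization algorithm, LAMM.

Their own example lies far outside this range. It concerns $n=246$ neuroblastoma patients and $p=10{,}707$ genes, of which cross-validation selects $s=40$. Here $s\log(p/s)/n\approx0.91$, while the entropy of the binary outcome is about $0.54$. The cost of describing the selected subset is thus comparable to the information in the whole sample. Three questions arise in this regime. How large is the GOSF? When can noise be fitted perfectly? And, since best subset selection is NP-hard in general, can a feasible method reach the benchmark?

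Without selection, the second question was settled by Cover (1965). Fair random labels on $n$ points in general position in $\mathbb R^s$ are separable up to $n\approx2s$, whatever the points are. Candès and Sur (2020) treated Gaussian covariates with signal. With selection, Xu, Ohzeki and Kabashima (2025) studied random designs with $s/p$ fixed by the non-rigorous replica method, and found their replica symmetric solution to be unstable. For least squares with independent Gaussian design entries, the value $1-e^{-2\kappa}$ and its attainment by a greedy method are essentially known from sparse regression codes (Venkataramanan, Sarkar and Tatikonda, 2014; Reeves and Venkataramanan, 2026). No and Weissman (2016) give a related scheme. Those arguments rely on a fresh random block of the dictionary at each step.

We answer all three questions for *fixed* designs. Like Cover's threshold, the answers do not depend on the design once it is in a quantitative form of general position. The sample correlations need only be small relative to a slowly growing function of $\log p$ and of the largest entry, and nearly minimal in mean square. We assume no sparse eigenvalue bound. The results cover explicit deterministic matrices, and the limits also hold for non-Gaussian random designs with strong common factors.

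The upper bounds follow from counting. The work lies in the lower bounds, and the idea is as follows. A procedure that uses each selected variable efficiently leaves the response with nearly maximal conditional entropy. That entropy in turn guarantees that another efficient variable exists. We turn this into a Gronwall inequality, in the manner of the relative entropy method of Yau (1991).

Our algorithm discretizes the drift of Föllmer (1985), with columns of the design as increments. Steering a diffusion by choosing among random codewords appears in work on image compression (Theis et al., 2022; Ohayon et al., 2025). The main new tool is Lemma 5.2, a substitute for Girsanov's theorem on a fixed dictionary. Its proof reweights the columns by a martingale, as in stochastic localization (Eldan, 2013).

### 1.1 Structure of the paper

Section 2 defines the statistics and the algorithm. Section 3 states the main results, and Section 4 applies them to the assessment of discoveries. Section 5 gives the main steps of the proofs. The lemmas and propositions are proved in the appendix.

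### 1.2 Notations

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\beta\|_0$ for the number of nonzero entries of $\beta$. Logarithms are natural. Relative entropy, mutual information and differential entropy are denoted by $\mathrm{KL}(\cdot\|\cdot)$, $I(\cdot\,;\cdot)$ and $\mathrm{ent}(\cdot)$. Throughout, $G\sim N(0,1)$, $P_tf(z)=\mathbb Ef(z+\sqrt t\,G)$ and $\sigma(z)=1/(1+e^{-z})$. Inequalities in asymptotic arguments are asserted for all large $n$.

## 2 Goodness of spurious fit

Let $\mathbb X=(x_{ij})$ be a deterministic $n\times p$ matrix whose columns $x_1,\dots,x_p$ are scaled so that $\|x_j\|^2=n$. The response $Y=(Y_1,\dots,Y_n)$ has i.i.d. entries. We let $n\to\infty$ with
$$
L:=\log(p/s)\to\infty,\qquad sL/n\to\kappa\in(0,\infty).\tag{2.1}
$$
It follows that $s=o(n)$, $\log(p/n)\sim L$ and $\log\binom ps=n\kappa+o(n)$.

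### 2.1 Logistic regression

Let $Y_i\in\{-1,1\}$ have a fixed nondegenerate law $\pi$ with entropy $H$. The GOSF is
$$
\mathcal{LR}_n(s,p)=\sup_{\alpha\in\mathbb R,\ \|\beta\|_0\le s}\ \sum_{i=1}^n\log\sigma\big(Y_i\{\alpha+(\mathbb X\beta)_i\}\big)-\sup_{\alpha\in\mathbb R}\sum_{i=1}^n\log\sigma(Y_i\alpha).
$$
We call the data *$s$-separable* if there are $\alpha$ and $\beta$ with $\|\beta\|_0\le s$ and $Y_i\{\alpha+(\mathbb X\beta)_i\}>0$ for all $i$.

### 2.2 Least squares regression

Let $Y\sim N(0,\mathbf I_n)$, and let $\mathbf P_S$ be the projection onto the span of $\{x_j:j\in S\}$. The squared maximum spurious correlation is
$$
\widehat R_n^2(s,p)=\max_{|S|\le s}\|\mathbf P_SY\|^2/\|Y\|^2 .
$$
Forward selection starts from $S_0=\emptyset$. It obtains $S_{k+1}$ from $S_k$ by adding the index that most reduces the residual sum of squares.

### 2.3 A stagewise algorithm

Now let $\pi$ be a fixed positive law on any finite set $\mathcal Y$. A *model* is a family of laws $K(\cdot\,|\,z)$, $z\in\mathbb R$, on $\mathcal Y$ such that $\mathbb EK(y\,|\,G)=\pi(y)$. Its information is
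$$
\mathcal I(K)=\mathbb E\sum_yK(y\,|\,G)\log\frac{K(y\,|\,G)}{\pi(y)}.
$$
For $0\le t\le1$, define
$$
h_t(y,\cdot)=P_{1-t}K(y\,|\,\cdot),\qquad b_t=\partial_z\log h_t,\qquad J_t(z)=\sum_yh_t(y,z)b_t(y,z)^2,\qquad \bar J(t)=P_tJ_t(0).
$$
If a label is drawn from $K$ at the endpoint of a Brownian path on $[0,1]$, then given the label the path has drift $b_t$. The algorithm imitates $n$ such paths. Its increments are taken from the family $\mathcal U$ of the $2p$ signed columns $\pm x_j$.

The inputs are $K$, a tolerance $\epsilon\in(0,1)$, a weight $\Lambda>0$ and a finite list $\mathcal F$ of functions on $\mathbb R$. Set $t_0=0$ and
$$
t_{k+1}=t_k+\delta_k^2,\qquad \delta_k^2=\min\Big\{1-t_k,\ \frac{2(1-\epsilon)L}{n(\bar J(t_k)+\epsilon)}\Big\},\tag{2.2}
$$
and let $m$ be the first index with $t_m=1$. Given $U_0,\dots,U_{k-1}\in\mathcal U$, the current predictor is $Z_k=\sum_{l<k}\delta_lU_l\in\mathbb R^n$.

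A penalty keeps the entries of $Z_k$ close to Gaussian. For a horizon $l\le m$, a function $f$ and weights $a\in\mathbb R^n$, put
$$
\xi_k(l,f,a)=\frac1n\sum_{i=1}^na_i\,(P_{t_l-t_{k\wedge l}}f)(Z_{k\wedge l,i})-P_{t_l}f(0).
$$
With $x_j^2=(x_{ij}^2)_{i\le n}$, the penalty is
$$
\Psi_k=\Big(\frac{\|Z_k\|^2}n-t_k\Big)^2+\sum_{f\in\mathcal F}\xi_k(m,f,\mathbf 1)^2+\sum_{l<m}\frac{\delta_l^2}p\sum_{j=1}^p\xi_k(l,J_{t_l},x_j^2)^2.\tag{2.3}
$$
Write $\Psi_{k+1}(u)$ for the value of $\Psi_{k+1}$ when $U_k=u$. For $k=0,\dots,m-1$, draw $U_k=u$ with probability proportional to
$$
e^{-n\Lambda\Psi_{k+1}(u)}\prod_{i=1}^nh_{t_{k+1}}(Y_i,\,Z_{k,i}+\delta_ku_i).\tag{2.4}
$$
The output is the coefficient vector $\widehat\beta$ of $Z_m$. Thus $\mathbb X\widehat\beta=Z_m$ and $\|\widehat\beta\|_0\le m$.

**Remark 2.1.** The algorithm uses $O(np^2m^2)$ arithmetic operations and evaluations of the univariate functions above, which are Gaussian integrals of fixed dimension. "Polynomial time" refers to this count. We have not tried to make the algorithm practical.

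## 3 Asymptotic behavior of goodness of spurious fit

### 3.1 Preliminaries

Let $\rho_{jk}=\langle x_j,x_k\rangle/n$ and $\mathbf A=\mathbb X\mathbb X^{\mathrm T}/p$. Define
$$
\mu=\max_{j\ne k}|\rho_{jk}|,\qquad \Delta^2=\frac n{p^2}\sum_{j,k}\rho_{jk}^2-1=\frac1n\|\mathbf A-\mathbf I_n\|_F^2.\tag{3.1}
$$
The last identity uses $\operatorname{tr}\mathbf A=n$. It shows that the mean squared correlation is at least $1/n$, with relative excess $\Delta^2$. In particular, $1/n\le2\mu^2$ when $p\ge2n$.

**Condition 3.1.** $\mu L\to0$ and $\Delta\to0$.

**Condition 3.2.** With $B=\log p+\max_{i,j}|x_{ij}|$ and $\eta=\mu+\Delta+n/p$, we have $\log(1/\eta)/\log^2B\to\infty$.

Condition 3.2 implies Condition 3.1. It holds, for instance, if $B$ is at most a power of $\log n$ and $\eta\le n^{-c}$ for some $c>0$, however small. Both conditions involve only quantities that are easy to compute.

For a deterministic example, let $n$ be prime. Take as columns the rescaled cosines and sines of $2\pi(i^3+ai^2+bi)/n$ with $a,b\in\mathbb Z_n$, so that $p=2n^2$. The rows are orthogonal and of equal length before rescaling. Weil's bound on exponential sums then gives $\mu+\|\mathbf A-\mathbf I_n\|=O(n^{-1/2})$.

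### 3.2 Generalized linear models

The first theorem says that noise can imitate every smooth model with information below $\kappa$. Both $K$ and $\ell$ may depend on $n$.

**Theorem 3.1.** *Assume (2.1) and Condition 3.2, and let $Y_1,\dots,Y_n$ be i.i.d. with law $\pi$. Let $K$ be a model with $\limsup\mathcal I(K)<\kappa$, and let $\ell:\mathcal Y\times\mathbb R\to\mathbb R$. Suppose that, for a constant $C$,*
$$
K\ge B^{-C},\qquad|\partial_z^rK|\le B^C\ \ (r\le4),\qquad|\partial_z^r\ell(y,z)|\le B^C(1+z^2)\ \ (0\le r\le3).
$$
*Run the algorithm with a sufficiently small fixed $\epsilon$, with $\Lambda=\eta^{-1/2}$, and with $\mathcal F$ as in (5.1). Then $\|\widehat\beta\|_0\le(1-\epsilon)s$. Moreover, for every fixed $a>0$, the predictor $Z=\mathbb X\widehat\beta$ satisfies*
$$
\mathbb E\,\mathrm{KL}\Big(\mathrm{Law}(Y\,|\,\widehat\beta)\ \Big\|\ \bigotimes_{i=1}^nK(\cdot\,|\,Z_i)\Big)=O(nB^{-a}),\tag{3.2}
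$$
$$
\mathbb E\,\Big|\frac1n\sum_{i=1}^n\ell(Y_i,Z_i)-\mathbb E\sum_yK(y\,|\,G)\,\ell(y,G)\Big|=O(B^{-a}).\tag{3.3}
$$

By (3.2), given the fitted coefficients, the labels are distributed as if the fitted model had generated them, up to a vanishing relative entropy per observation. By (3.3), averages such as the deviance or a smoothed calibration error take the values that the model predicts.

**Theorem 3.2.** *Under (2.1) and Condition 3.2,*
$$
\mathcal{LR}_n(s,p)/n\to\min(\kappa,H)\quad\text{in probability}.\tag{3.4}
$$
*For every fixed $c<\min(\kappa,H)$, a polynomial-time algorithm finds, with probability tending to one, a fit that uses at most $s$ covariates and has log-likelihood ratio at least $cn$. If $\pi$ is uniform, the same holds for the model without intercept.*

### 3.3 Perfect separation

Theorem 3.2 leaves room for $o(n)$ misclassified observations when $\kappa>H$. The next theorem removes them.

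**Theorem 3.3.** *Assume (2.1).*

(i) *If $\kappa<H$, then for every sequence of designs the probability that the data are $s$-separable tends to zero.*

(ii) *If $\kappa>H$, Condition 3.2 holds and $\lambda_{\min}(\mathbf A)\ge1/B$, then with probability tending to one the data are $s$-separable, and a polynomial-time algorithm finds a separator.*

**Remark 3.1.** For fair labels the threshold is $n\sim\log_2\binom ps$. A covariate chosen in advance can fit two labels, by Cover's theorem, whereas a selected covariate can fit $\log_2(p/s)$. In the example of Section 3.1, the smallest separating model has $(1+o_P(1))\,n/\log_2n$ covariates. The eigenvalue condition excludes degeneracies such as two identical rows.

### 3.4 Linear least squares regression

For least squares the weaker condition suffices, and no special algorithm is needed.

**Theorem 3.4.** *Under (2.1) and Condition 3.1,*
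$$
\widehat R_n^2(s,p)\to1-e^{-2\kappa}\quad\text{in probability}.\tag{3.5}
$$
*The fit obtained from $s$ steps of forward selection has the same limit.*

The LAMM algorithm of Fan and Zhou (2016) starts from forward selection and never increases the loss. It is therefore optimal to first order for Gaussian noise. This gives a theoretical basis for the accuracy they report from simulations.

**Remark 3.2.** Neither half of Condition 3.1 can be omitted. Repeating an orthogonal basis gives $\Delta=0$ and $\widehat R_n^2\to0$. Next, take a design with $n/2$ rows that satisfies the condition, append $n/2$ zero rows, and rescale. Then $\mu$ is unchanged, but $\widehat R_n^2\to(1-e^{-4\kappa})/2$.

### 3.5 Random designs

The upper bounds hold for all designs. The limits therefore persist whenever a good design can be extracted from the given one at a small cost in sparsity.

**Proposition 3.1.** *Assume (2.1) and $n^{1+c}\le p\le\exp(\log^Cn)$ for constants $c,C>0$. Let the rows of the design be independent of $Y$ and be i.i.d. copies of $\Gamma F+\Sigma^{1/2}V$, where:*

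- *$\Gamma$ is a deterministic $p\times r$ matrix with $r$ fixed, and $F$ is any random vector;*
- *$V$ has independent entries with mean zero, variance one and uniformly bounded sub-Gaussian norms;*
- *$\Sigma$ is a correlation matrix with $\|\Sigma\|=n^{o(1)}$.*

*Then (3.4) and (3.5) hold. The probability of $s$-separability tends to one if $\kappa>H$ and to zero if $\kappa<H$. When $r=0$ and $\Sigma=\mathbf I_p$, the algorithmic statements hold as well.*

### 3.6 Multiplier bootstrap procedure

The bootstrap statistic of Fan and Zhou (2016) is $\max_{|S|=s}\|\mathbf P_Se\|^2$, where $e\sim N(0,\mathbf I_n)$ and the design is held fixed. Its upper $\alpha$-quantile $q_{n,\alpha}^2$ serves as a critical value for $2\mathcal{LR}_n(s,p)$. Since $1-e^{-2\kappa}<2\min(\kappa,\log2)$, Theorems 3.2 and 3.4 give the following.

**Corollary 3.1.** *Assume (2.1) and Condition 3.2, and let the labels be fair. For every fixed $\alpha\in(0,1)$, we have $q_{n,\alpha}^2/n\to1-e^{-2\kappa}$ and $\mathbb P\{2\mathcal{LR}_n(s,p)>q_{n,\alpha}^2\}\to1$.*

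This does not conflict with their theory, which concerns much smaller $s$. It shows that the calibration does not extend to any $\kappa>0$.

## 4 Spurious discoveries and model selection

The counting bounds below supply a benchmark that is always valid. We claim no novelty for them. For a single support, a logistic bound of this type is given by Chardon, Pathak and Zhivotovskiy (2026). The least squares bound is a standard covering estimate.

**Proposition 4.1.** *For every design, every $1\le s\le\min(p,n-1)$ and all $t,x>0$,*
$$
\mathbb P\Big\{\mathcal{LR}_n(s,p)\ge\log\binom ps+(s+1)\log\frac{en}{s+1}+t\Big\}\le e^{-t},\tag{4.1}
$$
$$
\mathbb P\{1-\widehat R_n^2(s,p)\le x\}\le\binom ps\Big(\frac{en}s\Big)^{s/2}x^{(n-s)/2}.\tag{4.2}
$$

Suppose that some method returns a logistic model of data-dependent size $\widehat s$. Declare it better than chance if its log-likelihood ratio exceeds the threshold in (4.1), with $s=\widehat s$ and $t=\log\{\widehat s(\widehat s+1)/\alpha\}$. By a union bound, this rule has level $\alpha$. Its leading term $\log\binom ps$ also appears in the extended BIC of Chen and Chen (2008).

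One might hope that a substantially lower threshold would suffice for the design at hand, or for methods that can actually be run. Under Condition 3.2, Theorem 3.2 rules out both possibilities when $\kappa<H$. When $\kappa>H$, the likelihood ratio carries no evidence at all under the assumptions of Theorem 3.3(ii), because noise attains its largest possible value.

These are first-order results. They do not describe the fluctuations of the GOSF, and we do not determine its limit for Poisson or $L_1$ regression.

## 5 Proofs

### 5.1 Proof of Theorem 3.1

Call a deterministic sequence *tame* if it is $O(B^C)$ for some $C$. Call it *negligible* if it is $O(\exp(-C\log^2B))$ for every $C$. The symbols $\mathsf T$ and $\mathsf N$ denote such sequences. They may change from line to line, but never depend on the step of the algorithm or on its history.

The sequences $L$, $\log n$, $n/s$ and $\max_kn\delta_k^2$ are tame. By Condition 3.2, $\eta$ is negligible, and hence so are $n^{-1/2}\le2\eta$ and $e^{-L}\le n/p$. Positive powers of negligible sequences are negligible, as are their products with $\exp(O(\log^2B))$. We write $\mathrm{av}$ for the average over $u\in\mathcal U$, so that $\mathrm{av}\,u=0$ and $\mathrm{av}\,uu^{\mathrm T}=\mathbf A$.

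Let $\chi:\mathbb R\to[0,1]$ equal $1$ on $[-B,B]$, vanish outside $[-B-1,B+1]$, and have three uniformly bounded derivatives. Take $\mathcal F=\{f_1,f_2\}$, where
$$
f_1(z)=\chi(z)\sum_yK(y\,|\,z)\ell(y,z),\qquad f_2(z)=(1+z^2)\chi(z).\tag{5.1}
$$
Fix $\epsilon$ such that $\limsup\mathcal I(K)+\epsilon/2<(1-\epsilon)^2\kappa$.

***Step 1: Local expansion.*** Put $\bar b_k=\sup_{y,z}|b_{t_k}(y,z)|$. The first lemma includes the sparsity claim of the theorem.

**Lemma 5.1.** *We have $m\le(1-\epsilon)s$ and $\sum_{k<m}\delta_k^2\bar b_k^2=O(\log^2B)$. The functions $b_t$, $\partial_zb_t$ and $\partial_z^rJ_t$, $0\le r\le3$, have tame uniform bounds. For $t=t_k$, $\delta=\delta_k$ and $|v|\le B$,*
$$
\log\frac{h_{t+\delta^2}(y,z+\delta v)}{h_t(y,z)}=\delta vb_t-\frac{\delta^2}2b_t^2+\frac{\delta^2}2(v^2-1)\partial_zb_t+O(\delta^3\mathsf T),\tag{5.2}
$$
*where the right side is evaluated at $(y,z)$.*

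***Step 2: A comparison move.*** The next lemma constructs a column that is marginally uniform, is aligned with the score, and reveals little about $Y$. It allows an arbitrary law of $Y$, and its error is linear in the relative entropy.

**Lemma 5.2.** *Let $Y$ have any law $\nu$ on $\mathcal Y^n$, and let $\Pi=\bigotimes_i\Pi_i$ be a positive product law. Let $b_i:\mathcal Y\to[-\bar b,\bar b]$ have mean zero and variance $J_i$ under $\Pi_i$, and put $\mathbf b=(b_i(Y_i))_{i\le n}$. Suppose that $\bar b$ and $n\delta^2$ are tame. Let $\gamma$ be the fraction of $u\in\mathcal U$ for which*
$$
\delta^2\sum_iu_i^2J_i>2(1-\epsilon)L.\tag{5.3}
$$
*Then $Y$ can be coupled with a uniform element $U$ of $\mathcal U$ so that*
$$
I(U;Y)-\delta\,\mathbb E\langle U,\mathbf b\rangle+\frac{\delta^2}2\mathbb E\|\mathbf b\|^2\le\frac32\delta^2\bar b^2\,\mathrm{KL}(\nu\|\Pi)+n\delta^2(\mathsf T\sqrt\gamma+\mathsf N),\tag{5.4}
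$$
$$
\frac1n\sum_i\mathbb E\big|\mathbb E(U_i^2\,|\,Y)-1\big|\le3\sqrt\gamma+\mathsf N.\tag{5.5}
$$
*Here $U_i$ denotes the $i$th entry of $U$.*

A uniform move hardly increases the penalty.

**Lemma 5.3.** *For every history, $\mathrm{av}\,\Psi_{k+1}(u)\le(1+\delta_k^2)\Psi_k+\delta_k^2\,\mathsf T\eta$.*

***Step 3: Propagation of relative entropy.*** Let $\nu^{(k)}$ be the conditional law of $Y$ given $U_{<k}=(U_0,\dots,U_{k-1})$. Put
$$
\Pi^{(k)}=\bigotimes_ih_{t_k}(\cdot,Z_{k,i}),\qquad D_k=\mathbb E\,\mathrm{KL}(\nu^{(k)}\|\Pi^{(k)}),\qquad F_k=D_k+n\Lambda\,\mathbb E\Psi_k.
$$
Since $h_0(\cdot,0)=\pi$ and $\Psi_0=0$, we have $F_0=0$. By the chain rule,
$$
D_{k+1}-D_k=I(U_k;Y\,|\,U_{<k})-\mathbb E\log\frac{\Pi^{(k+1)}(Y)}{\Pi^{(k)}(Y)}.
$$
Let $w$ be the sampling law (2.4), and let $\Pi^{(k+1)}_u$ be the value of $\Pi^{(k+1)}$ when $U_k=u$. The conditional information above is at most $\mathbb E\,\mathrm{KL}(w\|\mathrm{unif})$. Therefore
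$$
F_{k+1}-D_k\le\mathbb E\Big[\mathrm{KL}(w\|\mathrm{unif})-\sum_uw(u)\Big\{\log\frac{\Pi_u^{(k+1)}(Y)}{\Pi^{(k)}(Y)}-n\Lambda\Psi_{k+1}(u)\Big\}\Big].\tag{5.6}
$$

By the Gibbs variational principle, (2.4) minimizes the bracket over all laws $w$, for each value of $(Y,U_{<k})$. Hence (5.6) remains true for any other kernel. Conditionally on $U_{<k}$, we use the law of $U$ given $Y$ from Lemma 5.2, with
$$
\nu=\nu^{(k)},\qquad \Pi=\Pi^{(k)},\qquad b_i=b_{t_k}(\cdot,Z_{k,i}),\qquad\delta=\delta_k.
$$
These scores are centered because $\sum_yh_t(y,z)=1$. Let $\gamma_k$ be the corresponding fraction in (5.3).

Expand the logarithm in (5.6) by (5.2). Since $U$ is uniform given the history, the relative entropy term averages to $I(U;Y)$. We bound it together with the first two terms of (5.2) by (5.4). We bound the third term by (5.5) and the penalty by Lemma 5.3. As $\Lambda\eta$ is negligible, this gives
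$$
F_{k+1}-F_k\le\delta_k^2(1+2\bar b_k^2)F_k+n\delta_k^2\big(\mathsf T\,\mathbb E\sqrt{\gamma_k}+\mathsf N\big).\tag{5.7}
$$

If $x_j$ satisfies (5.3) at step $l$, then (2.2) implies $\xi_k(l,J_{t_l},x_j^2)>\epsilon$ for all $k\ge l$. Thus $\sum_{l<k}\delta_l^2\gamma_l\le\epsilon^{-2}\Psi_k$. Since $\sum_l\delta_l^2=1$, the Cauchy–Schwarz inequality yields
$$
n\mathsf T\sum_{l<k}\delta_l^2\,\mathbb E\sqrt{\gamma_l}\le\frac{n\mathsf T}\epsilon\sqrt{\mathbb E\Psi_k}\le\frac{n\Lambda}2\mathbb E\Psi_k+\frac{n\mathsf T^2}{2\epsilon^2\Lambda}\le\frac{F_k}2+n\mathsf N.
$$
Summing (5.7), we obtain
$$
F_k\le2\sum_{l<k}\delta_l^2(1+2\bar b_l^2)F_l+n\mathsf N\qquad(k\le m).
$$
The discrete Gronwall inequality and Lemma 5.1 give $F_m\le n\mathsf N\exp(O(\log^2B))$. Consequently
$$
D_m\le n\mathsf N,\qquad\mathbb E\Psi_m\le\mathsf N.\tag{5.8}
$$

***Step 4: Completion of the proof.*** The vector $\widehat\beta$ is a function of $U_{<m}$, and it determines $\Pi^{(m)}=\bigotimes_iK(\cdot\,|\,Z_i)$. So (3.2) follows from (5.8) and the convexity of relative entropy.

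Let $\Xi=n^{-1}\sum_i\{\chi(Z_i)\ell(Y_i,Z_i)-f_1(Z_i)\}$. Under $\Pi^{(m)}$ the summands are independent, centered and bounded by a tame sequence. By Hoeffding's lemma, $\exp(n\Xi^2/\mathsf T)$ has mean at most $2$ under $\Pi^{(m)}$, for a suitable $\mathsf T$. The Donsker–Varadhan inequality then gives $\mathbb E\Xi^2\le\mathsf T(D_m+1)/n\le\mathsf N$. Also, $|n^{-1}\sum_if_1(Z_i)-\mathbb Ef_1(G)|\le\sqrt{\Psi_m}$. This proves (3.3) for $\chi\ell$.

Finally, $|\ell-\chi\ell|\le\mathsf T\{1+z^2-f_2(z)\}$. The expression in braces has Gaussian mean $O(e^{-B^2/4})$. By (2.3), its average over $Z_1,\dots,Z_n$ differs from that mean by at most $2\sqrt{\Psi_m}$. Together with (5.8), this proves (3.3). ∎

### 5.2 Proof of Theorem 3.2

The maximized intercept-only log-likelihood is $-nH+o_P(n)$, and so is $\sum_i\log\pi(Y_i)$. Hence $\mathcal{LR}_n(s,p)\le nH+o_P(n)$. By (4.1), also $\mathcal{LR}_n(s,p)\le n\kappa+o_P(n)$.

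For $\tau>0$, let $c_\tau$ solve $\mathbb E\sigma((G-c_\tau)/\tau)=\pi(1)$. For $0\le\vartheta<1$, define the model
$$
K_{\tau,\vartheta}(y\,|\,z)=(1-\vartheta)\,\sigma\big(y(z-c_\tau)/\tau\big)+\vartheta\,\pi(y).\tag{5.9}
$$
The information $\mathcal I_\tau=\mathcal I(K_{\tau,0})$ is continuous in $\tau$ and tends to $0$ as $\tau\to\infty$. As $\tau\to0$, $c_\tau$ converges to a Gaussian quantile and $\mathcal I_\tau\to H$. By convexity, $\mathcal I(K_{\tau,\vartheta})\le\mathcal I_\tau$.

Fix $\tau$ with $c<\mathcal I_\tau<\min(\kappa,H)$, and let $\ell(y,z)=\log\{K_{\tau,0}(y\,|\,z)/\pi(y)\}$. Its mean under $K_{\tau,\vartheta}$ tends to $\mathcal I_\tau$ as $\vartheta\to0$, so it exceeds $c$ for some fixed $\vartheta>0$. Apply Theorem 3.1 to this model. By (3.3), the coefficients $(-c_\tau/\tau,\widehat\beta/\tau)$ have log-likelihood ratio at least $cn$ with probability tending to one. For uniform $\pi$ we have $c_\tau=0$, so no intercept is used. ∎

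### 5.3 Proof of Theorem 3.3

On the event of separability, the first supremum in $\mathcal{LR}_n(s,p)$ is zero, so $\mathcal{LR}_n(s,p)=nH+o_P(n)$. Part (i) thus follows from (4.1).

***Step 1: Near separation.*** For (ii), take $\tau=B^{-6}$ and $K=K_{\tau,\tau^3}$, whose information is at most $H<\kappa$. Let
$$
\ell(y,z)=\tau^2\log^2\big(1+e^{1-y(z-c_\tau)/\tau}\big)\ \ge\ \{\tau-y(z-c_\tau)\}_+^2 .
$$
These satisfy the hypotheses of Theorem 3.1. By the substitution $x=y(z-c_\tau)/\tau$, the logistic part of (5.9) contributes at most
$$
\tau^3\int_{\mathbb R}\sigma(x)\log^2(1+e^{1-x})\,dx=O(\tau^3)
$$
to the mean of $\ell$. The other part also contributes $O(\tau^3)$, because $\ell=O(1+z^2)$ uniformly in $\tau\le1$.

Put $v_i=Y_i\{\tau-Y_i(Z_i-c_\tau)\}_+$, so that
$$
Y_i(Z_i+v_i-c_\tau)\ge\tau\quad\text{for all }i.\tag{5.10}
$$
By (3.3), $\mathbb E\|v\|^2=O(n\tau^3)$. Hence $\|v\|^2\le n\tau^3B^{1/2}$ with probability tending to one.

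***Step 2: Sparse correction.*** We use Maurey's sampling argument (Pisier, 1981). The vector $d=p^{-1}\mathbb X^{\mathrm T}\mathbf A^{-1}v$ satisfies $\mathbb Xd=v$ and
$$
\|d\|_1^2\le p\|d\|^2=v^{\mathrm T}\mathbf A^{-1}v\le B\|v\|^2 .
$$
If $d=0$, no correction is needed. Otherwise, draw $s'=\lfloor\epsilon s\rfloor$ independent indices $j$ with probabilities $|d_j|/\|d\|_1$. Let $\widetilde d$ be the average of the corresponding vectors $\|d\|_1\operatorname{sgn}(d_j)e_j$, where $e_j$ is the $j$th coordinate vector.

We have $s'\ge c'n/B$ for a constant $c'>0$. On the event of Step 1, Hoeffding's inequality for this sampling gives
$$
\mathbb P\{\|\mathbb X\widetilde d-v\|_\infty\ge\tau\}\le2n\exp\Big(-\frac{s'\tau^2}{2B^2\|d\|_1^2}\Big)\le2n\exp(-c'B^{3/2}/2)\to0 .
$$
By (5.10), the coefficients $(-c_\tau,\widehat\beta+\widetilde d)$ then separate the data. They use at most $s$ covariates. ∎

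### 5.4 Proof of Theorem 3.4

The first lemma converts correlation with a Gaussian vector into correlation with a column. The second shows that every selection rule leaves a residual to which the first applies.

**Lemma 5.4.** *Assume Condition 3.1. Let $g\sim N(0,\mathbf I_n)$ and $r$ be random vectors with any joint law such that $\mathbb E\|r\|^2\le n$. Then, uniformly over such laws,*
$$
\Big(\mathbb E\max_j\langle x_j,r\rangle^2/n\Big)^{1/2}\ge\sqrt{2L}\,\big\{\mathbb E\langle g,r\rangle/n-o(1)\big\}.
$$

**Lemma 5.5.** *Let $S=S(Y)$ index $k\le s$ linearly independent columns, and let $r=Y-\mathbf P_SY$. There is a coupling of $r$ with $g\sim N(0,\mathbf I_n)$ such that $\mathbb E\langle g,r\rangle/n\ge e^{-kL/n}-o(1)$, uniformly in $k$ and in the rule $S$.*

The rank of $\mathbb X$ is at least $(\operatorname{tr}\mathbf A)^2/\|\mathbf A\|_F^2=n/(1+\Delta^2)>s$. So, almost surely, each of the first $s$ steps of forward selection strictly reduces the residual, and the selected columns are linearly independent.

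Let $r_k=Y-\mathbf P_{S_k}Y$. A forward step gains at least as much as the regression of $r_k$ on any single column. The two lemmas give
$$
\mathbb E\|r_k\|^2-\mathbb E\|r_{k+1}\|^2\ge\mathbb E\max_j\langle x_j,r_k\rangle^2/n\ge2L\{e^{-2kL/n}-o(1)\}.
$$
Condition 3.1 and the bound $1/n\le2\mu^2$ imply $L/n\to0$. Summing over $k<s$ therefore gives $\mathbb E\|r_s\|^2/n\le e^{-2\kappa}+o(1)$. On the other hand, (4.2) implies
$$
\|r_s\|^2/n\ge\{1-\widehat R_n^2(s,p)\}\,\|Y\|^2/n\ge e^{-2\kappa}-o_P(1).
$$
Both random variables in this display are nonnegative, so both converge in probability to $e^{-2\kappa}$. ∎

## Appendix A

### A.1 Proof of Lemma 5.1

We have $\partial_th=-\frac12\partial_z^2h$, and $h_t$ inherits the bounds imposed on $K$. Hence the derivatives $\partial_t^a\partial_z^r\log h$ with $2a+r\le4$ are tame. So are the stated derivatives of $J_t=\sum_y(\partial_zh_t)^2/h_t$, and so is $\bar J'$. Taylor's formula and the identity $\partial_t\log h=-\frac12(\partial_zb+b^2)$ give (5.2).

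Next, $(\partial_t+\frac12\partial_z^2)(h\log h)=\frac12hb^2$. Summing over $y$ and integrating along a Brownian path gives $\int_0^1\bar J(t)\,dt=2\mathcal I(K)$. The mesh of the grid (2.2) is negligible, so
$$
(m-1)\,\frac{2(1-\epsilon)L}n\le\sum_{k<m}\delta_k^2\{\bar J(t_k)+\epsilon\}=2\mathcal I(K)+\epsilon+o(1).
$$
By the choice of $\epsilon$, this implies $m\le(1-\epsilon)s$.

By Gaussian integration by parts, $\sqrt{1-t}\,b_t(y,z)$ is the mean of the law with density $x\mapsto K(y\,|\,z+\sqrt{1-t}\,x)/h_t(y,z)$ relative to $N(0,1)$. This density is at most $B^C$. The squared mean of a law is at most twice its relative entropy from $N(0,1)$. Hence
$$
b_t^2\le\min\{B^{4C},\ 2C\log B/(1-t)\}.
$$
The right side is nondecreasing in $t$. Its left Riemann sums are therefore at most its integral over $[0,1]$, which is $O(\log^2B)$. ∎

### A.2 Proof of Lemma 5.2

***Step 1: Martingale approximation of the score.*** Reveal the coordinates of $Y$ in a uniformly random order $i_1,\dots,i_n$, independent of $Y$. Let $\mathcal G_l$ be generated by $i_1,Y_{i_1},\dots,i_l,Y_{i_l}$.

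For $i=i_l$, let $\nu_i$ be the law of $Y_i$ given $\mathcal G_{l-1}$ and $i_l$. Let $a_i$ and $v_i$ be the mean and variance of $b_i$ under $\nu_i$, and put $d_i=\mathrm{KL}(\nu_i\|\Pi_i)$. The chain rule gives $\mathbb E\sum_id_i=\mathrm{KL}(\nu\|\Pi)$. Define
$$
M_i=\min\{1,\sqrt{J_i/v_i}\}\,\{b_i(Y_i)-a_i\},
$$
with $M_i=0$ if $v_i=0$. Under $\nu_i$, this variable has mean zero and variance at most $J_i\le\bar b^2$. Also $|M_i|\le2\bar b$.

Pinsker's inequality gives $a_i^2\le2\bar b^2d_i$. The triangle inequality in $\ell^2(\mathcal Y)$ and the bound $\|\sqrt{\nu_i}-\sqrt{\Pi_i}\|^2\le d_i$ give $\sqrt{v_i}\le\sqrt{J_i}+\bar b\sqrt{d_i}$. Therefore
$$
\mathbb E\|\mathbf b-M\|^2=\mathbb E\sum_i\big\{a_i^2+(\sqrt{v_i}-\sqrt{J_i})_+^2\big\}\le3\bar b^2\,\mathrm{KL}(\nu\|\Pi).\tag{A.1}
$$

Put $q_l=n\delta^2\bar b^2/(n-l+1)$ and $Q=n\delta^2\bar b^2(1+\log n)$. Then $\sum_lq_l\le Q$, and $Q$ is tame. Given $\mathcal G_{l-1}$, the index $i_l$ is uniform on the unrevealed coordinates. So for any nonnegative $\mathcal G_{l-1}$-measurable $c_1,\dots,c_n$,
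$$
\delta^2\,\mathbb E(M_{i_l}^2c_{i_l}\,|\,\mathcal G_{l-1})\le\frac{q_l}n\sum_{i=1}^nc_i.\tag{A.2}
$$

***Step 2: Reweighting the columns.*** Let $W^*=e^{(1-\epsilon/2)L}$, $\theta=n^{-1/8}$ and $\omega=2\delta B\bar b$. Since $\omega\le\mathsf Tn^{-1/2}$, we have $\omega\le\theta/2$.

We define weights $W_l(u)$ recursively, starting from $W_0(u)=1$, and write $\bar W_l=\mathrm{av}\,W_l(u)$. Call $u$ *active* at time $l$ if $W_k(u)\le W^*$ and $\bar W_k\le1+\theta$ for all $k\le l$. Let $w_l(u)$ equal $W_l(u)$ if $u$ is active at time $l$, and zero otherwise. Set
$$
W_l(u)=W_{l-1}(u)+\delta\,u_{i_l}M_{i_l}\,w_{l-1}(u),\qquad\mathbf C_l=\mathrm{av}\,w_l(u)\,uu^{\mathrm T}.
$$
Each $W_l(u)$ is a positive martingale with mean one. Moreover, $\bar W_l\le(1+\theta)(1+\omega)\le1+2\theta\le2$.

The quantity $\|\mathbf C_l\|_F^2=\mathrm{av}_{u,u'}\,w_l(u)w_l(u')\langle u,u'\rangle^2$ is nondecreasing in the weights, and $w_l\le w_{l-1}(1+\delta u_{i_l}M_{i_l})$. Thus
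$$
\|\mathbf C_l\|_F^2\le\|\mathbf C_{l-1}+\delta M_{i_l}\mathbf D_{i_l}\|_F^2,\qquad\text{where }\ \mathbf D_i=\mathrm{av}\,w_{l-1}(u)\,u_i\,uu^{\mathrm T}.
$$
Treating the pairs $u'=\pm u$ separately, we find
$$
\sum_i\|\mathbf D_i\|_F^2=\mathrm{av}_{u,u'}\,w_{l-1}(u)w_{l-1}(u')\langle u,u'\rangle^3\le\mu n\|\mathbf C_{l-1}\|_F^2+n^3W^*/p.
$$
The term linear in $M_{i_l}$ has mean zero, so (A.2) gives
$$
\mathbb E\|\mathbf C_l\|_F^2\le(1+\mu q_l)\,\mathbb E\|\mathbf C_{l-1}\|_F^2+q_ln^2W^*/p .
$$
Here $\|\mathbf C_0\|_F^2=n(1+\Delta^2)$. Both $\mu Q$ and $nW^*/p=(n/s)e^{-\epsilon L/2}$ are negligible. Consequently
$$
\mathbb E\|\mathbf C_l\|_F^2\le n(1+\mathsf N)\qquad(0\le l\le n).\tag{A.3}
$$

***Step 3: Little weight becomes inactive.*** By the Cauchy–Schwarz inequality,
$$
\sum_i\{\mathrm{av}\,w_l(u)u_i\}^2=\mathrm{av}_{u,u'}\,w_l(u)w_l(u')\langle u,u'\rangle\le2\|\mathbf C_l\|_F.
$$
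With (A.2) and (A.3), this gives $\operatorname{Var}(\bar W_n)\le3Qn^{-1/2}$. If $\bar W_l$ ever exceeds $1+\theta$, all weights stop and $\bar W_n>1+\theta$. By Chebyshev's inequality, this event has probability at most $3Qn^{-1/4}$.

Next let $u$ be a column for which (5.3) fails, and put $\alpha=\epsilon/4$. For $|x|\le\omega$,
$$
(1+x)^{1+\alpha}\le1+(1+\alpha)x+\frac{\alpha(1+\alpha)}{2(1-\omega)}x^2.
$$
It follows that
$$
W_l(u)^{1+\alpha}\exp\Big\{-\frac{\alpha(1+\alpha)\delta^2}{2(1-\omega)}\sum_{k\le l}u_{i_k}^2J_{i_k}\Big\}
$$
is a supermartingale. At $l=n$ the sum is deterministic, and we obtain
$$
\mathbb E\big[W_n(u)\mathbf 1\{W_n(u)>W^*\}\big]\le\exp\Big[\alpha L\Big\{\frac{(1+\alpha)(1-\epsilon)}{1-\omega}-1+\frac\epsilon2\Big\}\Big]\le e^{-\epsilon^2L/32}.
$$
A weight that exceeds $W^*$ stops there. The columns satisfying (5.3) contribute $\gamma$ to $\mathbb E\bar W_n$, and $W_l-w_l$ is nondecreasing in $l$. These estimates show that $\mathbb E\,\mathrm{av}\,w_l\ge1-\gamma-\mathsf N$ for all $l$. Since $\operatorname{tr}\mathbf C_l=n\,\mathrm{av}\,w_l$, (A.3) yields
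$$
\mathbb E\|\mathbf C_l-\mathbf I_n\|_F^2\le n\zeta,\qquad\zeta=2\gamma+\mathsf N.\tag{A.4}
$$

***Step 4: Mean and entropy of the weights.*** Let
$$
\bar u=\mathrm{av}\,W_n(u)u=\sum_l\delta M_{i_l}\mathbf C_{l-1}e_{i_l}.
$$
Orthogonality of martingale increments, (A.2) and (A.4) give
$$
\mathbb E\|\bar u-\delta M\|^2=\delta^2\sum_l\mathbb E\,M_{i_l}^2\|(\mathbf C_{l-1}-\mathbf I_n)e_{i_l}\|^2\le Q\zeta.\tag{A.5}
$$
For $|x|\le\omega$, we have $(1+x)\log(1+x)\le x+x^2/\{2(1-\omega)\}$. Hence
$$
\mathbb E\,\mathrm{av}\,W_n\log W_n\le\frac{\delta^2}{2(1-\omega)}\sum_l\mathbb E\,M_{i_l}^2(\mathbf C_{l-1})_{i_li_l}\le\frac{\delta^2}2\mathbb E\|M\|^2+Q(\sqrt\zeta+\omega).\tag{A.6}
$$
The last step uses (A.2), (A.4), the inequality $\sum_i|(\mathbf C-\mathbf I_n)_{ii}|\le\sqrt n\,\|\mathbf C-\mathbf I_n\|_F$, and $\delta^2\mathbb E\|M\|^2\le Q$.

***Step 5: The coupling.*** Given $\mathcal G_n$, draw $U$ with density
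$$
\frac{W_n(u)}{1+2\theta}+1-\frac{\bar W_n}{1+2\theta}
$$
relative to the uniform law. This is a probability density, and its expectation is one for each $u$. So $U$ is exactly uniform.

The density is a mixture of $W_n/\bar W_n$ and $1$. Convexity of relative entropy and Jensen's inequality give
$$
I(U;Y)\le I(U;\mathcal G_n)\le\mathbb E\big[\mathrm{av}\,W_n\log W_n-\bar W_n\log\bar W_n\big]\le\mathbb E\,\mathrm{av}\,W_n\log W_n.
$$
Moreover, $\mathbb E(U\,|\,\mathcal G_n)=\bar u/(1+2\theta)$. By (A.5) and $\delta^2\|\mathbf b\|^2\le Q$,
$$
\delta\,\mathbb E\langle U,\mathbf b\rangle\ge\delta^2\,\mathbb E\langle M,\mathbf b\rangle-Q(\sqrt\zeta+2\theta).
$$
Combining these bounds with (A.6), the left side of (5.4) is at most
$$
\frac{\delta^2}2\mathbb E\|\mathbf b-M\|^2+Q(2\sqrt\zeta+3\theta).
$$
Now (5.4) follows from (A.1).

Finally, the numbers $\mathbb E(U_i^2\,|\,\mathcal G_n)$ sum to $n$, and the $i$th is at least $(\mathbf C_n)_{ii}/(1+2\theta)$. Therefore
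$$
\sum_i|\mathbb E(U_i^2\,|\,\mathcal G_n)-1|=2\sum_i\{1-\mathbb E(U_i^2\,|\,\mathcal G_n)\}_+\le2\sqrt n\,\|\mathbf C_n-\mathbf I_n\|_F+4\theta n.
$$
By (A.4) and Jensen's inequality, this implies (5.5). ∎

### A.3 Proof of Lemma 5.3

Write $\delta=\delta_k$. We use $\|\mathbf A\|\le\|\mathbf A\|_F\le2\sqrt n$ and $\delta\le\mathsf T\eta$.

Consider one statistic $\xi_k=\xi_k(l,f,a)$ from (2.3). Its weights lie in $[0,B^2]$, and $f$ and its first three derivatives are tame. If $k\ge l$, the statistic does not change. Otherwise put $\widetilde f=P_{t_l-t_{k+1}}f$. Taylor's formula gives
$$
\xi_{k+1}-\xi_k=\frac1n\sum_ia_i\Big\{\delta u_i\widetilde f'(Z_{k,i})+\frac{\delta^2}2(u_i^2-1)\widetilde f''(Z_{k,i})\Big\}+O(\delta^3\mathsf T).
$$
Since $n^{-1}\sum_i|\mathbf A_{ii}-1|\le\Delta$, the average of this increment over $u$ is at most $\delta^2\mathsf T(\Delta+\delta)$ in absolute value. The average of its square is at most $\delta^2\mathsf T(\|\mathbf A\|/n+\delta^2)$. As $|\xi_k|\le\mathsf T$, we get $\mathrm{av}\,\xi_{k+1}^2\le\xi_k^2+\delta^2\mathsf T\eta$.

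The remaining statistic $\xi_k^0=\|Z_k\|^2/n-t_k$ has increment $2\delta\langle u,Z_k\rangle/n$. This has mean zero, and its mean square is at most
$$
8\delta^2n^{-1/2}(1+|\xi_k^0|)\le\delta^2(\xi_k^0)^2+\delta^2\mathsf T\eta.
$$
The coefficients in (2.3) sum to $4$, so adding these bounds proves the lemma. ∎

### A.4 Proof of Lemma 5.4

Choose $a$ with $\mathbb P(G>a)=n/p$, and let $\phi(t)=(p/n)\mathbf 1\{t>a\}$. Then $\mathbb E\phi(G)=1$ and
$$
c:=\mathbb E\,G\phi(G)=\frac pn\cdot\frac{e^{-a^2/2}}{\sqrt{2\pi}}\sim a\sim\sqrt{2L}.
$$
For standard normal variables $G,G'$ with correlation $\rho$, put $C(\rho)=\mathbb E\phi(G)\phi(G')$. The derivative of $\mathbb P(G>a,G'>a)$ in $\rho$ is the joint density at $(a,a)$ (Plackett, 1954). Hence
$$
C'(\rho)=c^2(1-\rho^2)^{-1/2}\exp\{a^2\rho/(1+\rho)\}.
$$
Since $\mu L\to0$, we have $C(\rho)=1+c^2\rho\{1+o(1)\}$ uniformly over $|\rho|\le\mu$. Also $C(\pm1)\le p/n$.

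Let $v$ range over the $2p$ unit vectors $\pm x_j/\sqrt n$, and define
$$
N=\mathrm{av}\,\phi(\langle v,g\rangle),\qquad\bar v=\mathrm{av}\,\phi(\langle v,g\rangle)\,v.
$$
The pairs $v'=\pm v$ form a fraction $1/p$ of all pairs, so $\mathbb EN^2=1+o(1)$.

Put $\psi(t)=\phi(t)-1-ct$. Then $\mathbb E\psi(G)\psi(G')=C(\rho)-1-c^2\rho$ and $\mathbb E\psi(G)^2\le p/n$. Since $\bar v-c\mathbf Ag/n=\mathrm{av}\,\psi(\langle v,g\rangle)v$, (3.1) gives
$$
\mathbb E\|\bar v-c\mathbf Ag/n\|^2\le o(c^2)\,\mathrm{av}_{v,v'}\langle v,v'\rangle^2+1/n=o(L/n).
$$
Furthermore, $\mathbb E\|c(\mathbf A-\mathbf I_n)g/n\|^2=c^2\Delta^2/n=o(L/n)$. It follows that
$$
\mathbb E\langle\bar v,r\rangle\ge c\,\mathbb E\langle g,r\rangle/n-o(\sqrt L).
$$
On the other hand, $\langle\bar v,r\rangle\le N\max_j|\langle x_j,r\rangle|/\sqrt n$. The Cauchy–Schwarz inequality completes the proof. ∎

### A.5 Proof of Lemma 5.5

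For $k=0$, take $g=Y$. Otherwise let $V=r+\mathbf P_Sg'$, where $g'\sim N(0,\mathbf I_n)$ is independent of $Y$. Entropies of projections are computed within their subspaces.

We have $\mathrm{ent}(Y\,|\,S)\ge\mathrm{ent}(Y)-\log\binom pk$. The Gaussian maximum entropy bound and Jensen's inequality give $\mathrm{ent}(\mathbf P_SY\,|\,S)\le\frac k2\log(2\pi en/k)$. By subadditivity,
$$
\mathrm{ent}(V)\ge\mathrm{ent}(r\,|\,S)+\frac k2\log(2\pi e)\ge\mathrm{ent}(Y)-\log\binom pk-\frac k2\log\frac nk\ge\mathrm{ent}(Y)-kL-o(n).
$$
The last step uses $\log\binom pk\le k\log(ep/k)\le kL+s$ and $s=o(n)$.

The inequality of Talagrand (1996) states that any random vector $V'$ can be coupled with $g\sim N(0,\mathbf I_n)$ so that
$$
\mathbb E\|V'-g\|^2\le2\,\mathrm{KL}\big(\mathrm{Law}(V')\,\|\,N(0,\mathbf I_n)\big).
$$
Apply it to $V'=V/\lambda$, where $\lambda=\exp[\{\mathrm{ent}(V)-\mathrm{ent}(Y)\}/n]$. Then $V'$ has the same entropy as $g$, so the right side equals $\mathbb E\|V'\|^2-n$. Expanding the left side gives $\mathbb E\langle g,V\rangle\ge n\lambda$.

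Generate $g$ from its conditional law given $V$. Since $|\mathbb E\langle g,\mathbf P_Sg'\rangle|\le\sqrt{nk}=o(n)$, the lemma follows. ∎

### A.6 Proof of Proposition 3.1

We find a set $S_0$ of $o(s)$ columns and a design $\mathbb X'$ with $p'=pn^{-o(1)}$ columns. Each column of $\mathbb X'$ will be one column of $\mathbb X$ plus a combination of the columns in $S_0$. With $s'=s-|S_0|$, the triple $(n,p',s')$ satisfies (2.1) with the same $\kappa$, because $L\ge c\log n$. An $s'$-sparse fit for $\mathbb X'$ is then an $s$-sparse fit for $\mathbb X$.

The upper bounds hold for every design. So it suffices to show that, with probability tending to one, the rescaled $\mathbb X'$ satisfies Condition 3.2 and $\lambda_{\min}(\mathbf A)\ge1/2$. Below, $c'$ denotes a small positive constant.

***Step 1: Removing the factors.*** Let $q=\lceil n^{3/4}\rceil$. In each of $q$ rounds, choose from the unused rows of $\Gamma$ a basis of their span with maximal volume. Let $S_0$ index all the chosen rows. Then $|S_0|\le rq=o(s)$.

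By Cramer's rule, every remaining row is a combination of each of these bases with coefficients in $[-1,1]$. Averaging over the rounds expresses row $j$ as a combination of the rows in $S_0$, with a coefficient vector $a_j$ satisfying $\|a_j\|^2\le r/q$. Subtracting the same combination of covariates from covariate $j$ removes $F$.

***Step 2: Thinning.*** Let $\lambda=\|\Sigma\|$ and $\eta_0=e^{-\sqrt{\log n}}$. Each row of $\Sigma$ has at most $\lambda/\eta_0^2=n^{o(1)}$ entries exceeding $\eta_0$ in absolute value. A greedy choice therefore gives $p'=pn^{-o(1)}$ indices outside $S_0$ whose mutual entries in $\Sigma$ are at most $\eta_0$ in absolute value.

Let $\mathbb X'$ consist of these adjusted covariates. Its rows are copies of $TV$ for a deterministic matrix $T$. Their covariance $R=TT^{\mathrm T}$ satisfies
$$
|R_{jk}-\Sigma_{jk}|\le3\sqrt{\lambda r/q},\qquad\|R\|_F\le\lambda(\sqrt{p'}+p'r/q).
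$$
In particular, $\zeta:=n\|R\|_F^2/p'^2\le n^{-c'}$.

***Step 3: Concentration.*** We use sub-Gaussian tails, Bernstein's inequality and a union bound. With probability tending to one, all entries of $\mathbb X'$ are $O(\sqrt{\log p})$, and all sample second moments are within $O(\sqrt{(\log p)/n})$ of the entries of $R$. After rescaling, we thus have $B=O(\log p)$ and $\mu\le2\eta_0$. Also, $\mathbf A$ lies between $(1\pm n^{-c'})\mathbf A'$ in the semidefinite order, where $\mathbf A'=\mathbb X'\mathbb X'^{\mathrm T}/p'$.

Each entry of $p'\mathbf A'$ has variance $O(\|R\|_F^2)$. Hence $\mathbb E\|\mathbf A'-(\operatorname{tr}R/p')\mathbf I_n\|_F^2=O(n\zeta)$. By Markov's inequality, $\Delta^2=\|\mathbf A\|_F^2/n-1\le n^{-c'}$ with probability tending to one. This verifies Condition 3.2.

For the eigenvalue bound, form $\Omega\preceq T^{\mathrm T}T$ by setting to zero all eigenvalues above $p'\sqrt\zeta/n$. This lowers the trace by at most $p'\sqrt\zeta$. Let $\mathbb V$ be the matrix whose rows are the $n$ copies of $V$. For a unit vector $u$, the entries of $\mathbb V^{\mathrm T}u$ are independent, standardized and sub-Gaussian. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) gives
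$$
\mathbb P\big\{|u^{\mathrm T}\mathbb V\Omega\mathbb V^{\mathrm T}u-\operatorname{tr}\Omega|>C(\sqrt t\,\|\Omega\|_F+t\|\Omega\|)\big\}\le2e^{-t}.
$$
Take $t=3n$ and a $1/4$-net of the sphere with at most $9^n$ points. With probability tending to one, $\|\mathbb V\Omega\mathbb V^{\mathrm T}-(\operatorname{tr}\Omega)\mathbf I_n\|=O(p'\sqrt\zeta)$. Since $p'\mathbf A'\succeq\mathbb V\Omega\mathbb V^{\mathrm T}$, we conclude that $\lambda_{\min}(\mathbf A)\ge1-o(1)$.

If $r=0$ and $\Sigma=\mathbf I_p$, then $\mathbb X'=\mathbb X$, which proves the last assertion. ∎

### A.7 Proof of Proposition 4.1

Let $\varepsilon_1,\dots,\varepsilon_n$ be i.i.d. standard logistic variables. The likelihood of $y\in\{-1,1\}^n$ at $(\alpha,\beta)$ is the probability that $y_i\{\alpha+(\mathbb X\beta)_i+\varepsilon_i\}>0$ for all $i$. For a fixed support, the supremum of this likelihood is at most the probability that these inequalities have some solution $(\alpha,\beta)$.

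Given $\varepsilon$, the number of vectors $y$ with a solution is at most the number of regions cut out by $n$ affine hyperplanes in $\mathbb R^{s+1}$. This is at most $\sum_{k\le s+1}\binom nk\le\{en/(s+1)\}^{s+1}$. The true law of $Y$ belongs to the intercept-only model, so summing over $y$ and over supports gives
$$
\mathbb E\,e^{\mathcal{LR}_n(s,p)}\le\binom ps\Big(\frac{en}{s+1}\Big)^{s+1}.
$$
Markov's inequality yields (4.1).

For (4.2), enlarge each span to dimension $s$. For a fixed projection $\mathbf P$ of rank $s$ and $x<1-s/n$, Lemma 2.2 of Dasgupta and Gupta (2003) states that
$$
\mathbb P\{\|Y-\mathbf PY\|^2\le x\|Y\|^2\}\le\Big(\frac{nx}{n-s}\Big)^{(n-s)/2}\Big(\frac{n(1-x)}s\Big)^{s/2}.
$$
The right side is at most $(en/s)^{s/2}x^{(n-s)/2}$. For $x\ge1-s/n$, this last expression is at least one. A union bound over supports completes the proof. ∎
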